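# On the global stability of multi-group epidemic models with disease-induced mortality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider epidemic models in which $n$ groups meet in $m$ contact pools, transmission is frequency dependent, and the disease removes individuals from the population. The class contains the proportionate, preferred and structured mixing models introduced in the 1980s for HIV, for which global stability of the endemic equilibrium has remained open. For SI, SIS and SIR dynamics with mortality rates common to all groups, we prove that the basic reproduction number $\mathcal R_0$ is a sharp global threshold on every connected system of pools. If $\mathcal R_0\le1$, the disease-free equilibrium is globally asymptotically stable. If $\mathcal R_0>1$, a unique endemic equilibrium is stable and attracts every solution in which infection is present. No parameter is required to be small. For proportionate mixing, we extend the endemic result to an arbitrary distribution of the infectious period. Two examples show that the conclusions can fail when mortality depends on the group or infectivity depends on the stage of infection.

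**Index Terms.** Multi-group epidemic models, standard incidence, disease-induced mortality, structured mixing, Lyapunov functions, global stability.

## I. Introduction

A fatal infection that persists for years changes the population through which it spreads. The most active individuals are infected and removed first, so the survivors draw their contacts from a different mix of partners. A basic question is whether this feedback can produce several endemic levels or sustained oscillations, or whether the basic reproduction number $\mathcal R_0$ still determines the outcome.

For one homogeneous population with constant infectivity, the answer is well understood. The infection disappears if $\mathcal R_0\le1$ and approaches a unique endemic level otherwise, see, e.g., [1], [2].

Heterogeneous versions were introduced early in the HIV epidemic. Anderson, Medley, May and Johnson [3] considered activity classes that mix proportionately. Jacquez, Simon, Koopman and their coauthors introduced preferred mixing [4] and then structured mixing [5], in which each group divides its contacts among several pools. Castillo-Chavez, Cooke, Huang and Levin [6], [7] allowed general incubation periods and contact rates that depend on population size. Structured mixing also appears in residence-time models, where the pools are locations [8]. In all these models, the force of infection contains ratios whose denominators are weighted sums of the group sizes.

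When these denominators are constant, the global theory is well developed. Lajmanovich and Yorke [9] settled the SIS case, and Guo, Li and Shuai [10] the SIR case with births and deaths. The method of [10] extends to incidence terms $f_{ij}(S_i,I_j)$ [11]. Related functionals cover mass-action models with infection age [12] and with variable susceptibility [13].

Much less is known when the disease changes the denominators. The system is then not monotone, and each incidence term depends on all groups in a pool, so these results do not apply. For preferred mixing, Lin proved uniform persistence above the threshold, and gave stability conditions for the endemic equilibrium when the groups do not interact [14]. Uniqueness of the endemic equilibrium is studied in [15], and thresholds and stability in [16]. On the negative side, general group-dependent parameters can produce multiple endemic equilibria [7], [17], and infectivity that varies with infection age can cause instability [18]. To our knowledge, global stability for all $\mathcal R_0>1$ has remained open even for the basic case of one infectious stage, proportionate mixing, and groups that differ only in activity and size.

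This paper solves that problem and makes three contributions. First, we prove the global threshold theorem for SI, SIS and SIR dynamics under arbitrary structured mixing (Theorem 1). Second, for proportionate mixing, we prove global stability of the endemic equilibrium for every distribution of the infectious period (Theorem 2). Third, when several pools are combined with a general infectious period, we prove uniqueness and linear stability (Proposition 2). We do not obtain global stability in this last case.

Section II sets up the model. Section III proves the threshold theorem, and Section IV treats general infectious periods. Section V gives the two counterexamples, and Section VI concludes. The technical proofs are in the appendices.

### A. Notation

For a vector $v$, we write $[v]$ for the diagonal matrix with diagonal $v$. Quotients and inequalities of vectors are entrywise, and $v\gneq0$ means that $v\ge0$ and $v\ne0$. A star denotes the value of a quantity at an equilibrium. We use the convex function $g(u)=u-1-\log u\ge0$, which decreases on $(0,1]$ and increases on $[1,\infty)$.

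## II. Multi-group model with contact pools

Let $S_i,I_i,R_i$ be the numbers of susceptible, infected and immune individuals in group $i=1,\dots,n$, and let $N_i=S_i+I_i+R_i$. A matrix $C=(c_{ik})\in\mathbb R_+^{n\times m}$ gives the activity of group $i$ in pool $k$. The total activity in a pool, its infected part, and the force of infection are

$$T_k=\sum_ic_{ik}N_i,\qquad Y_k=\sum_ic_{ik}I_i,\qquad \lambda_i=\sum_kc_{ik}f_k(T_k)Y_k .\tag{1}$$

The model is

$$\begin{cases}\dot S_i=\Lambda_i-\mu S_i-\lambda_iS_i+\delta_iI_i\\ \dot I_i=\lambda_iS_i-d_iI_i\\ \dot R_i=\gamma_iI_i-\mu R_i\end{cases}\qquad d_i=\mu+\nu+\gamma_i+\delta_i .\tag{2}$$

Here $\Lambda_i>0$ is the recruitment rate, $\mu>0$ the natural mortality, and $\nu>0$ the rate of death or withdrawal caused by the disease. The rates $\gamma_i\ge0$ and $\delta_i\ge0$ describe recovery with and without immunity. The following assumption holds throughout.

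**Assumption 1.** The bipartite graph joining group $i$ to pool $k$ when $c_{ik}>0$ is connected. Each $f_k:(0,\infty)\to(0,\infty)$ is continuously differentiable and nonincreasing, and $Tf_k(T)$ is nondecreasing.

**Example 1.** The choice $f_k(T)=\beta_k/T$ gives structured mixing, and proportionate mixing is the case $m=1$. Now give each group a private pool, in which its activity is $\epsilon_ic_i$, and add a common pool, in which its activity is $(1-\epsilon_i)c_i$. With $\beta_k=\beta$ this gives preferred mixing:

$$\lambda_i=\beta c_i\left(\epsilon_i\frac{I_i}{N_i}+(1-\epsilon_i)\frac{\sum_j(1-\epsilon_j)c_jI_j}{\sum_j(1-\epsilon_j)c_jN_j}\right).$$

Group-dependent susceptibility is also covered. A factor $\sigma_i>0$ in $\lambda_i$ is absorbed by multiplying row $i$ of $C$ by $\sigma_i$ and dividing $S_i,I_i,R_i,\Lambda_i$ by $\sigma_i$.

We have $\lambda=A(N)I$, where the matrix with entries $A_{ij}(N)=\sum_kc_{ik}f_k(T_k)c_{jk}$ is symmetric, nonnegative and irreducible. Put $K=\Lambda/\mu$. The disease-free equilibrium is $(K,0,0)$, and $\mathcal R_0$ is the spectral radius of $[K/d]A(K)$. An equilibrium is *endemic* if $I\gneq0$.

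It is useful to introduce

$$M_i=S_i+I_i,\qquad a_i=\nu+\gamma_i,\qquad L_i=\frac{\Lambda_i}{\mu+a_i},$$

together with three affine functions of $M_i$:

$$\hat I_i=\frac{\mu(K_i-M_i)}{a_i},\qquad \hat S_i=M_i-\hat I_i=\frac{(\mu+a_i)M_i-\Lambda_i}{a_i},\qquad \hat N_i=\frac{\nu M_i+\gamma_iK_i}{a_i}.\tag{3}$$

With $e_i=N_i-\hat N_i$, the equations (2) give

$$\dot N_i=\mu(K_i-N_i)-\nu I_i,\qquad \dot M_i=a_i(\hat I_i-I_i),\qquad \dot e_i=-\mu e_i .\tag{4}$$

In particular, $(\hat S,\hat I,\hat N)=(S,I,N)$ at every equilibrium. We write $x=(S,I,R)$ and use the sets

$$\mathcal X=\{x\in\mathbb R_+^{3n}:N>0\},\qquad \mathcal D=\{x\in\mathcal X:S>0,\ M>L\},\qquad \mathcal D_+=\{x\in\mathcal D:I>0,\ M<K\}.$$

**Proposition 1.** *For the model (2):*

*(i) solutions starting in $\mathcal X$ are bounded and remain in $\mathcal X$ for all $t\ge0$, and $I(0)\gneq0$ implies $I(t)>0$ for $t>0$;*

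*(ii) $\mathcal D$ and $\mathcal D_+$ are positively invariant, every solution enters $\mathcal D$, and every forward orbit in $\mathcal D$ lies in a compact subset of $\mathcal D$.*

*If $\mathcal R_0>1$, then also:*

*(iii) every solution with $I(0)\gneq0$ enters $\mathcal D_+$;*

*(iv) $\mathcal D_+$ contains an equilibrium.*

*Proof.* See Appendix A. ∎

## III. The threshold theorem for structured mixing

We treat the two sides of the threshold together, with the following conventions.

- If $\mathcal R_0>1$, then $x^*$ is an equilibrium in $\mathcal D_+$, $w=I^*$, and $\mathcal D^*=\mathcal D_+$.
- If $\mathcal R_0\le1$, then $x^*=(K,0,0)$, $w>0$ is a right Perron eigenvector of $[K/d]A(K)$, and $\mathcal D^*=\mathcal D$. Any term with a factor $I_i^*$ is read as zero.

Let $\rho=\min\{\mathcal R_0,1\}$, $\bar w=C^Tw$ and $\kappa=A(N^*)w$. In both cases,

$$\kappa_i=\rho\,d_iw_i/S_i^* .\tag{5}$$

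### A. Estimates for the pools and for the single groups

Our Lyapunov function has one part for the pools and one for each group. The part for the pools is

$$\Psi=\frac1\nu\sum_k\bar w_k\int_{T_k^*}^{T_k}f_k(\xi)\,d\xi+\frac1\nu\sum_i\kappa_i\Big(\frac{N_i^*}{L_i}\Big)^2|e_i| .$$

By (4), $|e_i|$ is differentiable along solutions, with derivative $-\mu|e_i|$. The first lemma bounds the coupling by terms that each involve only one group.

**Lemma 1.** *Along every solution in $\mathcal D^*$,*

$$\dot\Psi+\sum_iw_i\lambda_i\Big(1-\frac{I_i^*}{I_i}\Big)\le\sum_i\kappa_i\frac{M_i^*}{M_i}(\hat I_i-I_i^*).\tag{6}$$

*Proof.* See Appendix B. ∎

**Remark 1.** If $\Lambda_i=\mu=\delta_i=0$, then $\dot T_k=-\nu Y_k$, and the quantities $S_i\exp\big(-\nu^{-1}\sum_kc_{ik}\int^{T_k}f_k\big)$ are conserved. For one pool with constant $f$, these are the invariants of the rank-one SIR model found by Alutto, Cianfanelli, Como and Fagnani [19, Theorem 2(i)]. Lemma 1 uses the same device of writing the force of infection of a pool as a time derivative. With births and deaths a remainder appears, which is bounded by the right-hand side of (6).

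Now fix a group and drop its index. Define

$$p=\frac IM,\qquad \hat p=\frac{\hat I}{M},\qquad q=\frac{I^*}{M},\qquad b=\delta+\frac\Lambda M .$$

The last three are functions of $M$ alone. On $\mathcal D^*$ we have $p<1$ and $\hat p<1$. We also have $q<1$, because $\Lambda=\mu S^*+(\mu+a)I^*$ gives $I^*<L<M$. If $\mathcal R_0>1$, then $p,\hat p,q$ are positive. Let

$$\chi(M,r)=a+\frac{b(1-q)}{(1-\hat p)(1-r)}+aq\log\frac r{1-r}.$$

This function is strictly increasing in $r$, on $(0,1)$ if $q>0$ and on $(-\infty,1)$ if $q=0$. Hence

$$\Delta=(p-\hat p)\big(\chi(M,p)-\chi(M,\hat p)\big)$$

is nonnegative and vanishes only if $p=\hat p$. The function attached to the group is

$$W=-q\log p-(1-q)\log(1-p)-\int_{M^*}^{M}\frac{\chi(\xi,\hat p(\xi))}{a\xi}\,d\xi .\tag{7}$$

**Lemma 2.** *Along every solution in $\mathcal D^*$, and for every $i$,*

$$\dot W_i=\lambda_i\Big(1-\frac{I_i^*}{I_i}\Big)-d_i\frac{\hat I_i-I_i^*}{\hat S_i}-\Delta_i .\tag{8}$$

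*Proof.* See Appendix C. ∎

### B. Global stability

**Theorem 1.** *Consider the model (2) under Assumption 1.*

*(i) If $\mathcal R_0\le1$, the disease-free equilibrium is stable and attracts every solution in $\mathcal X$.*

*(ii) If $\mathcal R_0>1$, there is exactly one endemic equilibrium. It is stable and attracts every solution in $\mathcal X$ with $I(0)\gneq0$.*

*Proof.* On $\mathcal D^*$, consider the continuous function

$$V=\Psi+\sum_iw_iW_i+Z+\sum_i|e_i|,\qquad Z=(1-\rho)\sum_i\frac{d_iw_i}{a_i}\log M_i .$$

By (4),

$$\dot Z\le(1-\rho)\sum_id_iw_i\frac{\hat I_i}{M_i}=(1-\rho)\sum_i\frac{d_iw_i}{S_i^*}\frac{M_i^*}{M_i}(\hat I_i-I_i^*).$$

The equality holds because either $\rho=1$, or $I^*=0$ and $S^*=M^*$. Combining this with (5), (6) and (8) gives

$$\dot V\le\sum_id_iw_i(\hat I_i-I_i^*)\frac{M_i^*\hat S_i-S_i^*M_i}{S_i^*M_i\hat S_i}-\sum_i\big(w_i\Delta_i+\mu|e_i|\big).$$

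From (3),

$$\hat I_i-I_i^*=\frac{\mu}{a_i}(M_i^*-M_i),\qquad M_i^*\hat S_i-S_i^*M_i=\frac{\Lambda_i}{a_i}(M_i-M_i^*).$$

Therefore $\dot V\le-D$, where

$$D=\sum_i\left(\frac{d_iw_i\mu\Lambda_i(M_i-M_i^*)^2}{a_i^2S_i^*M_i\hat S_i}+w_i\Delta_i+\mu|e_i|\right).\tag{9}$$

The function $D$ is continuous and nonnegative on $\mathcal D^*$. If $D=0$, then $M=M^*$, $I=\hat I=I^*$ and $N=\hat N=N^*$. Thus $D$ vanishes only at $x^*$.

We next show that every forward orbit in $\mathcal D^*$ lies in a compact subset of $\mathcal D^*$. For $\mathcal R_0\le1$ this is Proposition 1(ii). Let $\mathcal R_0>1$. The orbit lies in a compact subset of $\mathcal D$, so $\Psi$ is bounded on it. The integral in (7) is also bounded, because $M_i$ stays away from $L_i$ and the integrand has only a logarithmic singularity at $K_i$.

The other two terms in (7) are nonnegative and $V$ is nonincreasing, so each $-q_i\log p_i$ is bounded. Since $q_i\ge I_i^*/K_i$, it follows that $I_i$ is bounded away from zero. The equation

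$$\frac{d}{dt}(K_i-M_i)=-\mu(K_i-M_i)+a_iI_i\tag{10}$$

then keeps $K_i-M_i$ away from zero. This proves the compactness claim.

Consequently $V$ is bounded along the orbit, and $D(x(t))$ is integrable and uniformly continuous. By Barbalat's lemma $D(x(t))\to0$, so $x(t)\to x^*$. Proposition 1(ii)–(iii) extends this convergence to all initial states in the statement. It also rules out any other endemic equilibrium.

Finally, for every $x(0)\ne x^*$ in $\mathcal D^*$,

$$V(x(0))-V(x^*)\ge\int_0^\infty D(x(t))\,dt>0 .$$

Thus $V$ has a strict minimum at $x^*$ on $\mathcal D^*$, which is a neighborhood of $x^*$ in $\mathcal X$. Since $V$ is continuous and nonincreasing along solutions, $x^*$ is stable. ∎

**Remark 2.** Taking $\gamma_i=\delta_i=0$ in Example 1 gives the one-stage models with proportionate, preferred and structured mixing. Theorem 1 determines their global behavior for any number of groups and all values of the rates. A disconnected mixing pattern is handled one component at a time.

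## IV. General infectious periods

We now consider SI dynamics in which the time from infection to disease-induced removal is an arbitrary random variable $\tau$ with values in $(0,\infty)$. This includes fixed delays, Weibull laws, and any number of equally infectious stages. Let

$$F(t)=e^{-\mu t}\Pr(\tau>t),\qquad \frac1d=\int_0^\infty F(t)\,dt,\qquad \omega(t)=d\,F(t),\qquad \bar\omega(t)=\int_t^\infty\omega(s)\,ds .$$

Then $d>\mu$ and $\omega$ is a probability density. With $N=S+I$ and $\lambda$ as in (1), the model is

$$\dot S_i=\Lambda_i-\mu S_i-B_i,\qquad B_i=\lambda_iS_i,\qquad I_i(t)=I_i^0(t)+\int_0^tF(t-s)B_i(s)\,ds .\tag{11}$$

The function $I_i^0$ counts the initially infected individuals who are still present. We assume that it is continuous, nonnegative and $O(e^{-\mu t})$, and that $S(0)>0$.

The usual contraction argument gives a unique local solution, which is continuous and nonnegative. Since

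$$S_i(t)+\int_0^te^{-\mu(t-s)}B_i(s)\,ds\le\max\{S_i(0),K_i\},$$

$N$ is bounded. So is $\lambda$, because $Y_kf_k(T_k)\le T_kf_k(T_k)$. Hence the solution is global, $S(t)$ stays in a compact subset of $(0,\infty)^n$, and $\dot S$ is bounded.

An equilibrium of (11) has $B^*=dI^*$ and corresponds to the initial datum $I^0=\bar\omega I^*$. The equilibria are therefore those of (2) with $\nu=d-\mu$ and $\gamma_i=\delta_i=0$, and we define $\mathcal R_0$ accordingly. By Theorem 1, there is no endemic equilibrium if $\mathcal R_0\le1$, and exactly one if $\mathcal R_0>1$.

### A. Global stability for proportionate mixing

Let $m=1$ and $\mathcal R_0>1$. We drop the pool index and put

$$X=\sum_ic_iS_i,\qquad J=\sum_ic_iB_i,\qquad y=\frac Y{Y^*},\qquad j=\frac J{J^*}.$$

The next lemma is an integrated form of the Jensen estimate used for infection-age models in [12], [13].

**Lemma 3.** *If $I(0)\gneq0$, then $y$ and $j$ are positive, and*

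$$E:=\sup_{t\ge0}\int_0^t\big(g(y(s))-g(j(s))\big)\,ds<\infty .$$

*If $|I_i^0-\bar\omega I_i^*|\le\eta\,\bar\omega I_i^*$ for all $i$, with $0<\eta<1$, then $E\le g(1-\eta)\int_0^\infty\bar\omega(t)\,dt$.*

*Proof.* See Appendix D. ∎

**Theorem 2.** *Consider (11) with $m=1$, $\mathcal R_0>1$, and any distribution of $\tau$.*

*(i) Every solution with $I(0)\gneq0$ converges to the endemic equilibrium $(S^*,I^*)$.*

*(ii) For every $\varepsilon>0$ there is $\eta>0$ with the following property. If $|S_i(0)-S_i^*|\le\eta$ and $|I_i^0-\bar\omega I_i^*|\le\eta\,\bar\omega I_i^*$ for all $i$, then the solution stays within distance $\varepsilon$ of $(S^*,I^*)$.*

*Proof.* Define

$$\Phi(S)=\sum_ic_i\int_{S_i^*}^{S_i}\log\frac{\xi}{S_i^*}\,d\xi+\int_{X^*}^X\log\frac{f(\xi+Y^*)}{f(T^*)}\,d\xi,\qquad \phi_i=\frac{S_if(X+Y^*)}{S_i^*f(T^*)},$$

so that $\partial\Phi/\partial S_i=c_i\log\phi_i$. Let $\Gamma(S)=(S-S^*)^T\nabla\Phi(S)$. Apply Jensen's inequality to the strictly convex function $(u-1)\log u$, at the points $S_i/S_i^*$ with weights $c_iS_i^*/X^*$. This gives

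$$\Gamma(S)\ge(X-X^*)\log\frac{Xf(X+Y^*)}{X^*f(X^*+Y^*)}\ge0 .$$

The first inequality is strict unless all ratios $S_i/S_i^*$ coincide. The second is strict unless $X=X^*$, because $Xf(X+Y^*)$ is strictly increasing by Assumption 1. Hence $\Gamma(S)>0$ for $S\ne S^*$. Integrating along segments from $S^*$ shows that $\Phi(S)>0$ there as well.

We factor the incidence as

$$\frac{B_i}{B_i^*}=\phi_ih,\qquad h=\frac{Yf(X+Y)}{Y^*f(X+Y^*)} .$$

Since $Yf(X+Y)$ increases with $Y$ and $f$ is nonincreasing, $h$ lies between $1$ and $y$. Thus $g(h)\le g(y)$. We also have

$$(1-\phi_ih)\log\phi_i=g(h)-g(\phi_ih)-h(\phi_i\log\phi_i-\phi_i+1)\le g(h)-g(\phi_ih).$$

Since $\dot S_i=-\mu(S_i-S_i^*)+B_i^*(1-\phi_ih)$, it follows that

$$\dot\Phi\le-\mu\Gamma+\sum_ic_iB_i^*\big(g(y)-g(B_i/B_i^*)\big)\le-\mu\Gamma+J^*\big(g(y)-g(j)\big).$$

The last step is Jensen's inequality with weights $c_iB_i^*/J^*$. Lemma 3 now yields

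$$\Phi(S(t))+\mu\int_0^t\Gamma(S(s))\,ds\le\Phi(S(0))+J^*E .\tag{12}$$

By Barbalat's lemma, $\Gamma(S(t))\to0$. Hence $u(t):=S(t)-S^*\to0$.

To recover $I$, substitute $B_i(s)-B_i^*=-e^{-\mu s}\frac d{ds}(e^{\mu s}u_i(s))$ into (11) and apply Fubini's theorem. With $\tau_t=\min\{\tau,t\}$, we obtain

$$I_i(t)-I_i^*=I_i^0(t)-\bar\omega(t)I_i^*-u_i(t)+\mathbb E\big[e^{-\mu\tau_t}u_i(t-\tau_t)\big].\tag{13}$$

The right-hand side tends to zero by dominated convergence. This proves (i).

Under the hypotheses of (ii), the right-hand side of (12) tends to zero with $\eta$, by Lemma 3. The function $\Phi$ has a positive minimum on each small sphere centered at $S^*$. For small $\eta$, the curve $S(t)$ starts inside that sphere and cannot reach it. Equation (13) then bounds $I-I^*$, which proves (ii). ∎

**Remark 3.** The first sum in $\Phi$ is a weighted form of the entropy of Horn and Jackson [20]. Freezing the infected class at its equilibrium value, as in $\phi_i$, is the device used for a single group in [1].

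### B. Linear stability for structured mixing

**Proposition 2.** *Let $m$ and the distribution of $\tau$ be arbitrary, and let $\mathcal R_0>1$. The linearization of (11) at its unique endemic equilibrium has no characteristic root with $\operatorname{Re}z\ge0$.*

*Proof.* All quantities are evaluated at the equilibrium. Let $\tilde F$ be the Laplace transform of $F$. A perturbation $ve^{zt}$ of $B$ produces the perturbations $-ve^{zt}/(z+\mu)$ of $S$ and $\tilde F(z)ve^{zt}$ of $I$. Hence $z$ is a characteristic root if and only if some $v\ne0$ in $\mathbb C^n$ satisfies

$$[S]^{-1}v+\frac{[\lambda/S]-A_2}{z+\mu}\,v=\tilde F(z)A_1v,\tag{14}$$

where $A_1=C[f+Yf']C^T$ and $A_2=C[-Yf']C^T$.

Assumption 1 gives $0\le-f_k'\le f_k/T_k$. By the Cauchy–Schwarz inequality, $|(C^Tv)_k|^2$ is at most $T_k\sum_ic_{ik}|v_i|^2/N_i$, and also at most $Y_k\sum_ic_{ik}|v_i|^2/I_i$. Writing $v^H$ for the conjugate transpose, we get

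$$v^HA_2v\le\sum_i\frac{\lambda_i|v_i|^2}{N_i}<\sum_i\frac{\lambda_i|v_i|^2}{S_i},\qquad 0\le v^HA_1v\le\sum_i\frac{\lambda_i|v_i|^2}{I_i}=d\sum_i\frac{|v_i|^2}{S_i}.$$

Suppose that $\operatorname{Re}z\ge0$, and multiply (14) by $v^H$. The real part of the left-hand side exceeds $\sum_i|v_i|^2/S_i$. Since $|\tilde F(z)|\le1/d$, the modulus of the right-hand side is at most this sum. This is a contradiction. ∎

## V. Counterexamples

We have assumed that disease-induced mortality is common to all groups and that infectivity is constant during infection. Neither assumption can simply be dropped. The underlying phenomena are known from [7], [17] and [18], and we give instances that can be checked by hand.

**Example 2.** Consider the SI model with two groups, one pool, $f(T)=5/T$, $c=(1,10)$, $\Lambda=(2,1)$ and $\mu=1$. Let the disease-induced mortalities be $\nu_1=1$ and $\nu_2=99$. Then $\mathcal R_0=5/6$. Nevertheless, the two points

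$$(S_1,I_1,S_2,I_2)=\Big(\frac23,\frac23,\frac1{21},\frac1{105}\Big)\qquad\text{and}\qquad\Big(\frac{11}6,\frac1{12},\frac{11}{21},\frac1{210}\Big)$$

are endemic equilibria, with $f(T)Y=2$ and $f(T)Y=1/11$, respectively.

**Example 3.** Consider one group with $r$ stages of infection, of which only the first transmits:

$$\dot S=\Lambda-\mu S-\frac{\beta SI_1}N,\qquad \dot I_1=\frac{\beta SI_1}N-(1+\mu)I_1,\qquad \dot I_l=I_{l-1}-(1+\mu)I_l\quad(2\le l\le r).$$

Here $N=S+\sum_lI_l$. Let $\beta=(1-\alpha/r)^{-1}$ with $0<\alpha<r$. For $\mu=0$, the endemic equilibrium has $I_l=\Lambda$, $N=r^2\Lambda/\alpha$ and $S=N/\beta$. Linearization shows that $\zeta/r$, with $\operatorname{Re}\zeta>0$, is an eigenvalue whenever

$$\zeta^2+\alpha\beta(1+\zeta/r)-\alpha(1+\zeta/r)^{1-r}=0 .$$

As $r\to\infty$, the left-hand side converges locally uniformly to $\zeta^2+\alpha(1-e^{-\zeta})$. At $\alpha=\pi^2/2$, this limit has the simple zero $\zeta=\mathrm i\pi$, and $d\zeta/d\alpha=2/(\alpha-2\pi\mathrm i)$ has positive real part. Fix $\alpha$ slightly above $\pi^2/2$. By Hurwitz's theorem the equilibrium is unstable for large $r$, and by continuity it remains unstable for small $\mu>0$.

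## VI. Conclusion

When mortality rates are common to all groups, the change in mixing caused by disease-induced deaths creates neither multiple endemic states nor sustained oscillations in the SI, SIS and SIR models. This holds for every connected system of contact pools. Under proportionate mixing, global stability of the endemic SI equilibrium also holds for every distribution of the infectious period.

Two questions remain. The first is whether the linear stability in Proposition 2 is always global. The second is whether Theorem 1 extends to temporary immunity, for which the identity $\dot e_i=-\mu e_i$ fails.

## Appendix A. Proof of Proposition 1

(i) Each derivative in (2) is nonnegative when the corresponding variable is zero, so nonnegativity is preserved. Moreover,

$$\Lambda_i-(\mu+\nu)N_i\le\dot N_i\le\Lambda_i-\mu N_i .$$

Thus $N$ stays in a compact subset of $(0,\infty)^n$. The solution is therefore global, $\lambda$ is bounded, and each $f_k(T_k)$ is bounded away from zero. Since $\dot S_i\ge\Lambda_i-(\mu+\sup_t\lambda_i)S_i$, each $S_i$ is bounded away from zero on $[t_0,\infty)$ for every $t_0>0$, and on $[0,\infty)$ if $S_i(0)>0$. Positivity of $I$ follows from $\dot I=([S]A(N)-[d])I$ and irreducibility.

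(ii) We have

$$\frac d{dt}(M_i-L_i)=-(\mu+a_i)(M_i-L_i)+a_iS_i .$$

Together with the lower bound on $S_i$, this gives the assertions about $\mathcal D$. Invariance of $\mathcal D_+$ then follows from (i) and (10).

(iii) By (10), the inequality $M_i<K_i$ persists once it holds. Suppose that $M_i(t)\ge K_i$ for some $i$ and all $t$. Then $\dot M_i\le-a_iI_i$, so $I_i$ is integrable. Integrating the equation for $I_i$ shows that $\lambda_i$ is integrable. Hence $I_j$ is integrable for every group $j$ that shares a pool with $i$.

By connectedness, all $I_j$ and $\lambda_j$ are integrable. It follows from (2) and (4) that $S\to K$ and $N\to K$. Since $\mathcal R_0>1$, the irreducible Metzler matrix $[K]A(K)-[d]$ has an eigenvalue $s>0$ with a left eigenvector $v>0$. For large $t$ we then have $v^T\dot I\ge(s/2)\,v^TI>0$, which contradicts boundedness.

(iv) For $u\in\prod_i[0,L_i)$, consider the state

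$$I_i=u_i,\qquad S_i=K_i(1-u_i/L_i),\qquad R_i=\gamma_iu_i/\mu .$$

It satisfies $\dot M=\dot R=0$ and $N=K-\nu u/\mu$. Define

$$G(u)=\sum_i\int_0^{u_i}\frac{d_i\xi}{K_i(1-\xi/L_i)}\,d\xi-\sum_k\int_0^{(C^Tu)_k}\xi\,f_k\big((C^TK)_k-\nu\xi/\mu\big)\,d\xi .$$

Then $\partial G/\partial u_i=d_iI_i/S_i-\lambda_i$, so the critical points of $G$ give equilibria. The second sum is bounded, because $K-\nu L/\mu>0$. The first tends to $+\infty$ as any $u_i\to L_i$. Hence $G$ attains its minimum.

For a right Perron eigenvector $v>0$ of $[K/d]A(K)$,

$$G(\varepsilon v)=\frac{\varepsilon^2}2(1-\mathcal R_0)\sum_i\frac{d_iv_i^2}{K_i}+o(\varepsilon^2),$$

so a minimizer $u$ is nonzero. If $u$ had a zero entry, connectedness would give an index $i$ with $u_i=0$ and $\lambda_i>0$. Then $\partial G/\partial u_i<0$, contradicting minimality. Thus $u>0$ is a critical point. The corresponding equilibrium has $\hat S=S>0$ and $\hat I=I>0$, so it lies in $\mathcal D_+$ by (3). ∎

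## Appendix B. Proof of Lemma 1

We first show that

$$\sum_iw_i\lambda_i\Big(1-\frac{I_i^*}{I_i}\Big)\le\sum_k\bar w_kf_k(T_k)(Y_k-Y_k^*).\tag{15}$$

If $I^*=0$, this is an identity. Otherwise $\bar w=Y^*$, and the left-hand side equals

$$\sum_kf_k(T_k)Y_k\Big(Y_k^*-\sum_ic_{ik}\frac{(I_i^*)^2}{I_i}\Big).$$

By the Cauchy–Schwarz inequality the inner sum is at least $(Y_k^*)^2/Y_k$, which gives (15).

Next, (4) implies $\dot T_k=-\mu(T_k-T_k^*)-\nu(Y_k-Y_k^*)$. By (15), the left-hand side of (6) is therefore at most

$$\frac\mu\nu\sum_k\bar w_kf_k(T_k)(T_k^*-T_k)-\frac\mu\nu\sum_i\kappa_i\Big(\frac{N_i^*}{L_i}\Big)^2|e_i| .\tag{16}$$

Monotonicity of $Tf_k(T)$ and a second use of the Cauchy–Schwarz inequality give

$$f_k(T_k)(T_k^*-T_k)\le f_k(T_k^*)\Big(\frac{(T_k^*)^2}{T_k}-T_k^*\Big)\le f_k(T_k^*)\sum_ic_{ik}\Big(\frac{(N_i^*)^2}{N_i}-N_i^*\Big).$$

On $\mathcal D$, both $N_i$ and $\hat N_i$ exceed $L_i$, so $1/N_i\le1/\hat N_i+|e_i|/L_i^2$. Since $\kappa_i=\sum_kc_{ik}f_k(T_k^*)\bar w_k$, the expression (16) is at most

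$$\frac\mu\nu\sum_i\kappa_i\frac{N_i^*}{\hat N_i}(N_i^*-\hat N_i)=\sum_i\kappa_i\frac{N_i^*}{\hat N_i}(\hat I_i-I_i^*),$$

where the equality follows from (3).

Finally, the ratio

$$\frac{N_i^*}{\hat N_i}=\frac{\nu M_i^*+\gamma_iK_i}{\nu M_i+\gamma_iK_i}$$

lies between $1$ and $M_i^*/M_i$, while $\hat I_i-I_i^*$ has the sign of $M_i^*-M_i$. Replacing this ratio by $M_i^*/M_i$ cannot decrease the sum, which proves (6). ∎

## Appendix C. Proof of Lemma 2

By (3) and (4), we have $d=b+a(1-\hat p)$ and $\dot M/M=a(\hat p-p)$. Hence

$$\dot p=\lambda(1-p)-p\big(b+a(1-p)\big),\qquad \dot q=aq(p-\hat p).$$

Let $H=-q\log p-(1-q)\log(1-p)$. Then

$$\begin{aligned}\dot H&=\frac{p-q}{p(1-p)}\,\dot p-\dot q\log\frac p{1-p}\\&=\lambda\Big(1-\frac{I^*}I\Big)-(p-q)\Big(\frac b{1-p}+a\Big)-aq(p-\hat p)\log\frac p{1-p}.\end{aligned}$$

For $q=0$, the coefficient of $\dot p$ is read as $1/(1-p)$. Now use the identities

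$$\frac{p-q}{1-p}=\frac{\hat p-q}{1-\hat p}+\frac{(1-q)(p-\hat p)}{(1-\hat p)(1-p)},\qquad \frac b{1-\hat p}+a=\frac d{1-\hat p}.$$

They give

$$\dot H=\lambda\Big(1-\frac{I^*}I\Big)-d\,\frac{\hat p-q}{1-\hat p}-(p-\hat p)\chi(M,p).$$

The last term in (7), including its minus sign, has time derivative $(p-\hat p)\chi(M,\hat p)$. Adding it and using $(\hat p-q)/(1-\hat p)=(\hat I-I^*)/\hat S$ proves (8). ∎

## Appendix D. Proof of Lemma 3

Write $(\omega*v)(t)=\int_0^t\omega(t-s)v(s)\,ds$ and $y_0=\sum_ic_iI_i^0/Y^*$. Then $y=y_0+\omega*j$. Since $J=f(T)Y\sum_ic_i^2S_i$, the bounds on $S$ and $N$ give $j\ge\varepsilon_0y$ for some $\varepsilon_0>0$.

Choose $t_0,\omega_0>0$ such that $\omega\ge\omega_0$ on $[0,t_0]$. We have $y(0)>0$. At a first zero of $y$ we would have $\omega*j>0$, which is impossible. So $y$ and $j$ are positive.

For $t\ge t_0$,

$$y(t)\ge\varepsilon_0\omega_0\int_{t-t_0}^ty(s)\,ds .$$

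Choose $r>0$ with $\varepsilon_0\omega_0(e^{rt_0}-1)/r>1$, and then $\varepsilon_1>0$ with $y(t)>\varepsilon_1e^{-rt}$ on $[0,t_0]$. The displayed inequality rules out a first time at which $y(t)=\varepsilon_1e^{-rt}$. Since $y$ is also bounded above, $g(y(t))=O(1+t)$.

Fix $t>0$, and put $\theta=1-\bar\omega(t)\in(0,1]$ and $v=(\omega*j)(t)\le y(t)$. Jensen's inequality gives

$$-\theta\log y\le-\theta\log v\le-\theta\log\theta-\omega*\log j .$$

Using $\theta y-v\le y_0$ and $-\theta\log\theta\le1-\theta$, we obtain $\theta g(y)\le\omega*g(j)+y_0+\bar\omega$. Equivalently,

$$g(y)\le\omega*g(j)+y_0+\bar\omega\,\big(1+g(y)\big).$$

The last two terms are integrable on $[0,\infty)$, because $y_0$ and $\bar\omega$ are $O(e^{-\mu t})$. Moreover, $\int_0^t\omega*g(j)\le\int_0^tg(j)$, because $g\ge0$. Hence $E<\infty$.

Under the additional hypothesis, $y_0=\bar\omega\xi$ with $|\xi(t)-1|\le\eta$. Convexity of $g$ gives

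$$g(y)\le\omega*g(j)+\bar\omega\,g(\xi)\le\omega*g(j)+\bar\omega\,g(1-\eta).$$

Integrating this inequality gives the stated bound on $E$. ∎
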